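\documentclass{amsart}
\usepackage{amssymb,mathrsfs,enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\A}{\mathbf A}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\O}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fc}{\mathfrak c}
\newcommand{\gJ}{\mathcal J}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\CP}{\mathscr P}
\newcommand{\CH}{\mathscr H}
\newcommand{\CS}{\mathscr S}
\newcommand{\CHig}{\mathscr Hig_G}
\newcommand{\CBun}{\mathscr Bun_{G,v}}
\newcommand{\et}{\textnormal{\'et}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\kos}{kos}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\HTlog}{HTlog}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{coro}[equation]{Corollary}
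\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\title[The twisted $p$-adic Simpson correspondence]
{A short proof of the twisted $p$-adic Simpson correspondence for curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Heuer and Xu proved that, for a reductive group $G$, the moduli stack of
v-topological $G$-bundles on a smooth projective $p$-adic curve is a canonical
twist of the moduli stack of $G$-Higgs bundles. We give a short proof that
assumes no form of the $p$-adic Simpson correspondence. It rests on one
application of the contraction principle to matrices and on the connectedness
of the affine line.
\end{abstract}
\maketitle

\section{Introduction}
Fix a complete algebraically closed extension $K$ of $\mathbb Q_p$, a connected
smooth projective curve $X$ over $K$, and a connected reductive group $G$ over
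$K$. The $p$-adic Simpson correspondence \cite{Fal05,Heu25} identifies vector
bundles on $X_v$ with Higgs bundles on $X$, at the cost of some choices. Heuer
and Xu \cite{HX} found a formulation which needs no choices and applies to
families of $G$-bundles: the two moduli stacks are twists of each other over the
Hitchin base. In this article we give a short proof of their theorem.

\subsection{The twisted isomorphism}\label{ss:statement}
For an affinoid perfectoid space $T$ over $K$, put $X_T=X\times T$. Write
$\Omega$ for $\Omega^1_X(-1)$ and for its pullbacks. The two moduli problems are
\begin{align*}
\CBun(T)&=\{\text{$G$-torsors on $X_{T,v}$}\},\\
\CHig(T)&=\{(E,\theta)\mid \text{$E$ a $G$-torsor on $X_{T,\et}$, }
\theta\in H^0(X_T,\ad(E)\otimes\Omega)\}.
\end{align*}
Let $\A$ be the Hitchin base. A point $b\in\A(T)$ determines the regular
centraliser $J_b\to X_T$, a smooth commutative group which acts on every Higgs
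bundle over $b$, and a tautological section $\tau_b$ of $\Lie J_b\otimes\Omega$.
Let $\wh J_b=\mathscr Hom(\underline\Z_p,J_b)\subseteq J_b$ be the topologically
$p$-torsion subgroup. A $\wh J_b$-torsor $F$ on $X_{T,v}$ has a Hodge--Tate
logarithm $\HTlog(F)\in H^0(X_T,\Lie J_b\otimes\Omega)$, and we call $F$
\emph{tautological} if $\HTlog(F)=\tau_b$. All of these notions are recalled
below. Set
\begin{align*}
\CP(b)&=\{\text{$\wh J_b$-torsors on $X_{T,\et}$}\},\\
\CH(b)&=\{\text{tautological $\wh J_b$-torsors on $X_{T,v}$}\}.
\end{align*}

\begin{theorem}[Heuer--Xu {\cite[\S1.3 and Theorem 6.2.5]{HX}}]\label{t:main}
\leavevmode
\begin{enumerate}
\item $\CP$ is a Picard v-stack over $\A$, and $\CH$ is a $\CP$-torsor.
\item The rule $(F,(E,\theta))\mapsto F\times^{\wh J_b}E$ defines a canonical
equivalence of v-stacks over $\A$
\[\CS:\CH\times^{\CP}\CHig\xrightarrow{\ \sim\ }\CBun .\]
It is functorial in $X$, and in $G$ for homomorphisms that respect Kostant
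sections (see \S\ref{ss:funct}).
\end{enumerate}
\end{theorem}

The Hitchin map $\CBun\to\A$ and v-descent for $\CHig$, both due to Heuer
\cite{Heu22}, are obtained along the way. The proof also shows that $\CH$ is
trivial on an \'etale cover of the rigid space $\A$.

\subsection{Strategy}
Fix $F\in\CH(b)$. Then $F\times^{\wh J_b}-$ is a morphism of stacks on the
\'etale site of $X_T$, so we may test whether it is an equivalence in a single
toric chart at a time. In a chart, $F$ is given by one element of $\wh J_b$, and
the functor sends a Higgs field $u$ to the descent datum $e^u$ on the toric
$\Z_p$-tower. Part (2) thus reduces to part (1) and a statement about matrices,
Proposition \ref{p:sen}. Since the functor is defined globally from the start,
we never need to compare two charts.

The content of part (1) is that tautological torsors exist locally on $\A$.
There is an obstruction in $H^2$ with coefficients in $J[p^\infty]$. Replacing
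$\tau$ by $t\tau$ moves this class in a sheaf which is constant in
$t\in\mathbb A^1$, and at $t=0$ the class is zero.

\subsection{Comparison to earlier work}
The proof in \cite{HX} takes as input the local $p$-adic Simpson correspondence
for rigid groups in perfectoid families \cite[Theorem 6.5]{Heu22}. From this it
builds a canonical Higgs field on every v-$G$-bundle, following \cite{RC22}, and
shows its independence of the chart. This gives an action of $J$ on
v-$G$-bundles and finally an inverse of $\CS$. For part (1), it develops a
theory of smooth relative adic groups, and uses a $B^+_{\mathrm{dR}}/\xi^2$-lift
of $X$, the structure of $\Lie J$, constructibility, and base change theorems
for v-cohomology. None of these ingredients is needed here.

Several ideas do come from \cite{HX}: the functor $\CS$, which is modelled on
the mod $p$ theory of Chen--Zhu \cite{CZ15}; the use of the logarithm sequence,
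which goes back to Fargues \cite{Far19}; the description of the twist in a chart
\cite[\S6.2]{HX}; and the use of connectedness to kill a boundary map
\cite[\S6.1]{HX}. Proposition \ref{p:sen} is a weak form of the local
correspondence of Faltings and Heuer \cite{Fal05,Heu22}, and we prove it by the
method of Tate and Sen \cite{Tat67,Sen80}. The proof is short because $G$ is
linear, the Galois group is procyclic, and the radius of smallness is irrelevant
for us. Checking locally that a global twist is an equivalence is familiar from
the Morita equivalences of the mod $p$ theory, see \cite{Gro16}.

Bhatt and Zhang have a twisted correspondence in all dimensions, in terms of a
gerbe on the cotangent bundle. Its proofs use Hodge--Tate stacks and Cartier
duality, see \cite[\S4]{Bha26} and \cite{RC25}. Abbes, Gros and Tsuji
\cite{AGT26} construct a twisting functor for small Higgs bundles by means of
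Higgs--Tate algebras. We do not use these theories.

\subsection{Structure of the article}
In \S\ref{s:setup} we list the results that we quote. In \S\ref{s:toric} we
describe $G$-torsors in a toric chart. Parts (1) and (2) of Theorem \ref{t:main}
are proved in \S\ref{s:H} and \S\ref{s:main}.

\section{Setup and recollections}\label{s:setup}
\subsection{Spaces and torsors}
A scheme of finite type over $K$, its analytification and the associated v-sheaf
are denoted by the same letter, unless we say otherwise. The letter $T$ stands
for an affinoid perfectoid space over $K$, and $Y$ for an adic space \'etale
over some $X_T$. We write $\nu$ for the morphism from the v-site to the \'etale
site, and regard vector bundles as v-sheaves. Torsors are right torsors for the
v-topology. We call a torsor \emph{\'etale} if it is trivial on an \'etale
cover. As $\nu_*\O=\O$ on $Y$ (see \S\ref{ss:tower}), these are the same as
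torsors on $Y_\et$.

Besides the basic properties of perfectoid spaces, we use the following facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} On an affinoid perfectoid space, $\O$ has no higher v-cohomology
\cite[Proposition 8.8]{Sch17}, and every $G$-torsor is \'etale
(Kedlaya--Liu, Scholze--Weinstein; see \cite[Theorem 1.1]{Heu26}).
\item\label{F2} A quasi-compact separated \'etale map to a cofiltered limit of
spatial diamonds comes from a finite level \cite[Proposition 11.23]{Sch17}.
\item\label{F3} For an abelian \'etale sheaf $\mathcal F$ on a locally spatial
diamond, $R\nu_*\nu^*\mathcal F=\mathcal F$
\cite[Propositions 14.7, 14.8]{Sch17}.
\item\label{F4} On $X$ we have $R^1\nu_*\O=\Omega$, functorially in $X$
\cite[Proposition 3.23]{Sch13}.
\item\label{F5} For a proper morphism of $K$-varieties, the higher direct images
of a torsion \'etale sheaf commute with base change of varieties
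\cite[XII, 5.1]{SGA4} and with analytification \cite[Theorem 3.7.2]{Hub96}.
\end{enumerate}

\subsection{The regular centraliser}\label{ss:J}
Choose a closed embedding $G\subseteq\GL_N$ and let $\fg=\Lie G$. Let
$\chi:\fg\to\fc=\fg/\!\!/G$ be the Chevalley map, which is $\mathbb
G_m$-equivariant, and let $\kos:\fc\to\fg$ be a Kostant section. The regular
centraliser is the closed subgroup scheme $\gJ\subseteq G\times\fc$ with fibres
$\gJ_c=Z_G(\kos(c))$. By \cite[\S3]{Ngo06}, it is smooth and commutative, and
there is a homomorphism of group schemes over $\fg$
\[a_u:\gJ_{\chi(u)}\to Z_G(u),\qquad u\in\fg,\]
which is the identity for $u=\kos(c)$ and satisfies
$a_{huh^{-1}}=ha_uh^{-1}$ for $h\in G$. Moreover, the $\mathbb G_m$-action on
$\fc$ lifts to $\gJ$, by isomorphisms $m:\gJ_{tc}\to\gJ_c$ such that
$a_{tu}=a_u\circ m$. Following \cite[\S2.3]{CZ15}, put
$\tau(c)=\kos(c)\in\Lie\gJ_c$. Then
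\begin{equation}\label{eq:tau}
da_u(\tau(\chi(u)))=u,\qquad dm(\tau(tc))=t\tau(c).
\end{equation}
Indeed, the first identity holds on the conjugates of the Kostant section, which
are dense in $\fg$. The second follows by taking $u=t\kos(c)$.

Twisting by the line bundle $\Omega$ gives a bundle $\fc_\Omega\to X$ and, for
each section $b\in\fc_\Omega(Y)$, a group $J_b\to Y$ with a section
$\tau_b\in H^0(Y,\Lie J_b\otimes\Omega)$. For a Higgs bundle $(E,\theta)$ on $Y$
with $\chi(\theta)=b$, the $a_u$ glue to a homomorphism
\begin{equation}\label{eq:action}
a_\theta:J_b\to\underline{\mathrm{Aut}}(E,\theta)\qquad\text{with}\qquad
da_\theta(\tau_b)=\theta .
\end{equation}
Every isomorphism of Higgs bundles is $J_b$-equivariant.

The Hitchin base is the affine space $A$ of sections of
$\fc_\Omega\cong\bigoplus_i\Omega^{\otimes e_i}$ over $X$, where the $e_i$ are
the degrees of the basic invariants. Its analytification is $\A$. We have
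$\A(T)=\fc_\Omega(X_T)$, as $-\wh\otimes_K\O(T)$ is exact on Banach spaces. The
universal section gives a group scheme $J$ over $X\times A$ and a section $\tau$
of $\Lie J\otimes\Omega$.

\subsection{Twists}\label{ss:twists}
Let $(E,\theta)$ be a Higgs bundle on $Y$ with $\chi(\theta)=b$. For any
$\wh J_b$-torsor $F$ on $Y$, the action \eqref{eq:action} defines a $G$-torsor
\[S_F(E,\theta):=F\times^{\wh J_b}E .\]
If $F$ is \'etale, then so is this torsor, and $\theta$ induces a Higgs field on
it. This is the action of $\CP$ on $\CHig$. We write $\otimes$ for the
contracted product of $\wh J_b$-torsors.

The twist $\CH\times^{\CP}\CHig$ is the quotient stack of $\CH\times_\A\CHig$ by
the antidiagonal action of $\CP$. By associativity of contracted products,
$(F,(E,\theta))\mapsto S_F(E,\theta)$ factors through this quotient, which
defines $\CS$. Once we know that $\CH$ is a $\CP$-torsor, any $F\in\CH(b)$
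identifies the base changes of $\CH\times^{\CP}\CHig$ and of $\CHig$ along
$b:T\to\A$. Under this identification, $\CS$ becomes $S_F$.

\section{$G$-torsors on toric spaces}\label{s:toric}
\subsection{The matrix logarithm}\label{ss:log}
Call a matrix over a uniform Banach $K$-algebra \emph{small} if its entries have
spectral norm $\le|p|^2$. The series $\exp$ and $\log$ are inverse bijections
between the small matrices $u$ and the matrices $g$ with $g-1$ small.

Let $H$ be one of $G\subseteq\GL_N$ and $\gJ\subseteq\GL_N\times\fc$. Evaluation
at $1$ identifies $\wh H=\mathscr Hom(\underline\Z_p,H)$ with the subsheaf of
$H$ whose sections over an affinoid are the $g$ with $g^{p^k}\to1$. For such
$g$, set $\log g=p^{-k}\log(g^{p^k})$ with $k\gg0$.

\begin{lemma}\label{l:exp}
\leavevmode
\begin{enumerate}
\item A small matrix $u$ is a section of $\Lie H$ if and only if $e^u$ is a
section of $H$. In this case $e^u$ lies in the identity component of each fibre.
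\item A homomorphism $a$ of group schemes between pullbacks of such groups
satisfies $\log a(g)=da(\log g)$ for $g\in\wh H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both statements can be checked at geometric points of rank one, where they
concern algebraic groups over a complete field of characteristic $0$. There,
$u\in\Lie H$ if and only if the power series $P(e^{tu})$ in $t$ vanishes for
every equation $P$ of $H$. This series converges on the closed unit disc, so it
vanishes if and only if it vanishes on $\Z$. This gives the first claim of (1),
and the second follows by applying it to $H^\circ$. Part (2) holds because
$a(e^{tu})=e^{t\,da(u)}$ for $t$ near $0$.
\end{proof}

\subsection{The toric tower}\label{ss:tower}
A map of affinoids is \emph{standard-\'etale} if it is a composite of rational
open immersions and finite \'etale maps. We call $Y=\Spa(R,R^+)$ \emph{toric} if
it is equipped with a standard-\'etale $T$-morphism
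$x:Y\to\Spa K\langle x^{\pm1}\rangle\times T$. Toric spaces form a basis of
$X_{T,\et}$, and a standard-\'etale space over a toric space is again toric.

Let $Y_n$ be the finite \'etale cover of $Y$ with ring $R_n=R[x^{1/p^n}]$. The
limit $Y_\infty=\varprojlim Y_n$ is affinoid perfectoid, with ring
\[R_\infty=\Big\{\textstyle\sum_{i\in\Z[1/p]\cap[0,1)}r_ix^i\ \Big|\
r_i\in R,\ r_i\to0\Big\}.\]
This is clear when $x$ is an isomorphism, and follows in general because
standard-\'etale base change preserves perfectoid algebras. In particular $R$ is
uniform. We give $R_\infty$ the norm $\|\sum r_ix^i\|=\max|r_i|$, where
$|\cdot|$ is the spectral norm of $R$. It is submultiplicative, hence dominates
the spectral norm. The norm of a matrix is the maximum of the norms of its
entries.

Fix compatible primitive $p$-power roots of unity $\zeta_{p^k}$. Then
$Y_\infty\to Y$ is a torsor under $\Gamma=\Z_p$, whose generator $\gamma$ acts
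isometrically by $\gamma(x^{1/p^k})=\zeta_{p^k}x^{1/p^k}$. Put
$\gamma_n=\gamma^{p^n}$. Write $R_\infty=R_n\oplus R_n^\perp$, where $R_n^\perp$
is the closed span of the $x^i$ with $p^ni\notin\Z$. Since $|\zeta-1|\ge|p|$ for
every $p$-power root of unity $\zeta\neq1$, we see that
\begin{equation}\label{eq:tate}
\text{$\gamma_n-1$ is invertible on $R_n^\perp$, with }
\|(\gamma_n-1)^{-1}\|\le|p|^{-1}.
\end{equation}

For a homomorphism from $\underline\Gamma$ to a v-sheaf of groups on $Y$ which
sends $\gamma$ to $g$, let $V(g)$ be the pushout of the torsor $Y_\infty\to Y$.
We use this for the groups $\O$, $G$ and $\wh J_b$. By \ref{F1} and
\eqref{eq:tate},
\[H^0_v(Y,\O)=R_\infty^\Gamma=R,\qquad
H^1_v(Y,\O)=R_\infty/(\gamma-1)R_\infty=R\cdot\kappa,\]
where $\kappa$ is the class of the $\O$-torsor $V(1)$. This is compatible with
standard-\'etale maps and with base change in $T$. By \ref{F4}, we thus have
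$\nu_*\O=\O$ and $R^1\nu_*\O=\Omega$ on $X_T$, and $\kappa$ is a basis of
$\Omega$ on $Y$.

By \emph{passing to level $n$} we mean replacing $(Y,x)$ by the toric space
$(Y_n,x^{1/p^n})$. This keeps $Y_\infty$ and replaces $\gamma$ by $\gamma_n$.
In terms of the new chart, restriction to $Y_n$ therefore sends
\begin{equation}\label{eq:level}
V(g)\mapsto V(g^{p^n}),\qquad \kappa\mapsto p^n\kappa .
\end{equation}

\subsection{Decompletion}
\begin{prop}\label{p:sen}
Let $Y=\Spa(R,R^+)$ be toric.
\begin{enumerate}
\item For small $u,u'\in\fg(R)$, the isomorphisms of $G$-torsors
$V(e^u)\to V(e^{u'})$ are precisely those induced by elements $h\in G(R)$ with
$huh^{-1}=u'$, and $h$ is unique.
\item For any $G$-torsor $V$ on $Y$, there is an \'etale cover of $Y$ by toric
spaces on each of which $V\cong V(e^u)$ for a small section $u$ of $\fg$.
\end{enumerate}
\end{prop}
\begin{proof}
A section $s\in V(Y_\infty)$ defines a continuous cocycle
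$\Gamma\to G(R_\infty)$, which is determined by its value at $\gamma$. By
descent, an isomorphism $V(g)\to V$ is thus the same as a section
$s\in V(Y_\infty)$ with $\gamma(s)=sg$.

(1) It follows that an isomorphism $V(e^u)\to V(e^{u'})$ is the same as an
element $h\in G(R_\infty)$ with $\gamma(h)=e^{-u'}he^u$. This equation is
$R$-linear in $h$, so it also holds for the component $h^\perp$ of $h$ in
$M_N(R_0^\perp)$. By \eqref{eq:tate},
\[|p|\,\|h^\perp\|\le\|(\gamma-1)h^\perp\|
=\|e^{-u'}h^\perp e^u-h^\perp\|\le|p|^2\|h^\perp\|.\]
Hence $h^\perp=0$ and $h\in G(R_\infty)^\Gamma=G(R)$. The equation now reads
$he^uh^{-1}=e^{u'}$. As $\exp$ and $\log$ commute with conjugation, this is
equivalent to $huh^{-1}=u'$.

(2) By \ref{F1} and \ref{F2}, $V$ is trivial on the pullback to $Y_\infty$ of an
\'etale cover of some $Y_n$. After passing to level $n$ and to a
standard-\'etale cover, we may thus assume that there is $s\in V(Y_\infty)$. By
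continuity, we can choose $n$ such that $\gamma_n(s)=sg$ with
$\|g-1\|\le|p|^4$. It suffices to solve
\begin{equation}\label{eq:solve}
g=e^{-w}e^ue^{\gamma_n(w)}
\end{equation}
with small $u\in\fg(R_n)$ and $w\in\fg(R_\infty)$. Indeed, $s'=se^{-w}$ then
satisfies $\gamma_n(s')=s'e^u$, so $V\cong V(e^u)$ at level $n$.

Let $B\subseteq\fg(R_\infty)$ be the ball $\|z\|\le|p|^4$. By \eqref{eq:tate},
each $z\in B$ is uniquely of the form
\[z=u+(\gamma_n-1)w,\qquad u\in\fg\otimes_KR_n,\quad w\in\fg\otimes_KR_n^\perp.\]
Here $u$, $w$ and $\gamma_n(w)$ are linear functions of $z$ of operator norm
$\le|p|^{-1}$, so they have norm $\le|p|^3$. By Lemma \ref{l:exp}, we can define
$q:B\to\fg(R_\infty)$ by
\[\log(e^{-w}e^ue^{\gamma_n(w)})=z+q(z).\]
Then $q(z)$ is a non-commutative power series in $w,u,\gamma_n(w)$ with terms of
degree $d\ge2$. Its coefficients in degree $d$ are integral combinations of the
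numbers $1/(k\,d_1!\cdots d_k!)$ with $d_i\ge1$ and $\sum d_i=d$. These lie in
$p^{1-d}\Z_p$, since $v_p(k)\le k-1$ and $v_p(d_i!)\le d_i-1$. Therefore
\[\|q(z)-q(z')\|\le\max_{d\ge2}\,|p|^{1-d}\,|p|^{3(d-1)}\,|p|^{-1}\|z-z'\|
=|p|\,\|z-z'\|.\]
As $q(0)=0$ and $\log g\in B$, the map $z\mapsto\log g-q(z)$ is a contraction of
$B$. Its fixed point solves \eqref{eq:solve}.
\end{proof}

\begin{coro}\label{c:stack}
$\CBun$ and $\CHig$ are v-stacks.
\end{coro}
\begin{proof}
Torsors $V$ and sections of $\ad(V)\otimes\Omega$ satisfy v-descent. So we only
need to see that a $G$-torsor $V$ on $X_T$ is \'etale if it becomes so after a
v-cover $T'\to T$. Locally $V=V(e^u)$ with $u$ small. By Proposition
\ref{p:sen}(1), $u$ is conjugate to $0$ on a v-cover, so $u=0$.
\end{proof}

\section{The stack of tautological torsors}\label{s:H}
\subsection{The Hodge--Tate logarithm}
The map $[p]:\gJ\to\gJ$ is \'etale, because $\gJ$ is smooth and commutative in
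characteristic $0$. Hence $\gJ[p^\infty]=\varinjlim\gJ[p^k]$ is a torsion
\'etale sheaf on the \emph{scheme} $\fc$, and the v-sheaf of the same name is
its pullback.

\begin{lemma}\label{l:logseq}
There is an exact sequence of v-sheaves on $\fc$
\[1\to\gJ[p^\infty]\to\wh\gJ\xrightarrow{\ \log\ }\Lie\gJ\to0 .\]
A section of $\Lie\gJ$ over a perfectoid or toric affinoid $W$ lifts to $\wh\gJ$
on an \'etale cover of $W$.
\end{lemma}
\begin{proof}
The kernel is clear from the definition of $\log$. Given a section $s$ of
$\Lie\gJ$ over $W$, choose $k$ such that $p^ks$ is small. The fibre of $[p^k]$
over $e^{p^ks}$ is \'etale over $W$. It is surjective over $W$ by Lemma
\ref{l:exp}(1), since a connected commutative algebraic group over an
algebraically closed field of characteristic $0$ is divisible. Its universal
section $j$ satisfies $j^{p^k}=e^{p^ks}$, so $j\in\wh\gJ$ and $\log j=s$.
\end{proof}

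By Lemma \ref{l:exp}(2), the sequence is $\mathbb G_m$-equivariant and
independent of the embedding of $G$. So we have the same sequence for $J$, and
for $J_b$ whenever $b\in\fc_\Omega(Y)$. The \emph{Hodge--Tate logarithm} is the
induced map of sheaves on $Y_\et$
\[\HTlog:R^1\nu_*\wh J_b\to R^1\nu_*\Lie J_b=\Lie J_b\otimes\Omega .\]
It is additive and commutes with base change in $T$. As in
\S\ref{ss:statement}, a $\wh J_b$-torsor $F$ on $Y$ is \emph{tautological} if
$\HTlog(F)=\tau_b$.

\begin{lemma}\label{l:HT}
\leavevmode
\begin{enumerate}
\item Two $\wh J_b$-torsors on $Y$ are \'etale-locally isomorphic if and only if
they have the same Hodge--Tate logarithm.
\item If $Y$ is toric and $j\in\wh J_b(Y)$, then
$\HTlog(V(j))=\log j\otimes\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \ref{F3} we have $R^1\nu_*J_b[p^\infty]=0$, so $\HTlog$ is injective. This is
(1). For (2), the pushout of $V(j)$ along $\log$ is the pushout of the
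$\O$-torsor $V(1)$ along the linear map $\O\to\Lie J_b$, $1\mapsto\log j$.
\end{proof}

\subsection{Existence of tautological torsors}
The next result is the only global step in the proof.

\begin{prop}\label{p:exist}
There are an \'etale cover $U\to\A$ and a $\wh J$-torsor on $X\times U$ whose
pullback to $X_T$ is tautological for every $T\to U$.
\end{prop}
\begin{proof}
As $X$ is a curve, $H^2_\et(X,\Omega^\vee)=0$. The Leray sequence of $\nu$ thus
provides an $\Omega^\vee$-torsor $L$ on $X$ whose class in
$R^1\nu_*\Omega^\vee=\Omega^\vee\otimes\Omega$ is the identity. Regard $\tau$ as
a linear map $\Omega^\vee\to\Lie J$ on $X\times\A$. For any $b:T\to\A$, the
pushout $\tau_*L$ has class $\tau_b$ in $R^1\nu_*\Lie J_b$ on $X_T$. So it
suffices to lift $\tau_*L$ along $\log:\wh J\to\Lie J$, \'etale-locally on $\A$.

Let $\mathbf B$ be the analytification of $A\times\mathbb A^1$, let $t$ be the
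coordinate on $\mathbb A^1$, and let $f:X\times\mathbf B\to\mathbf B$ be the
projection. Pull back $J$, $\tau$ and $L$ to $X\times\mathbf B$. By Lemma
\ref{l:logseq} and \ref{F3}, the obstruction to lifting $(t\tau)_*L$ is a class
\[o\in H^2_v(X\times\mathbf B,J[p^\infty])
=H^2_\et(X\times\mathbf B,J[p^\infty]).\]
We claim that the induced section $\bar o$ of $R^2f_{\et*}J[p^\infty]$ is zero.

Let $\mathcal N$ be the second higher direct image of $J[p^\infty]$ along the
morphism of schemes $X\times A\to A$. By \ref{F5}, $R^2f_{\et*}J[p^\infty]$ is
the pullback of $\mathcal N$ to $\mathbf B$, and its formation commutes with
restriction to $t=0$. There the torsor $(t\tau)_*L$ is trivial, so $\bar o$
vanishes along $t=0$. Now take a geometric point $\Spa(C,C^+)\to\A$. The fibre
of $\mathbf B$ over it is the affine line over $\Spa(C,C^+)$, which is
connected. The pullback of $\mathcal N$ to this line is constant, because the
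map from the line to the scheme $A$ factors through $\operatorname{Spec}C$.
Hence $\bar o$ vanishes on the whole line. Every point of $\mathbf B$ lies on
such a line, which proves the claim.

Thus $o$ vanishes on $X\times U'$ for some \'etale cover $U'\to\mathbf B$. The
fibre $U$ of $U'$ over $t=1$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(1)]
The $\wh J_b$-torsors on $X_{T,v}$ form a Picard v-stack over $\A$. By Lemma
\ref{l:HT}(1), $\CP$ is cut out in it by the condition $\HTlog=0$, while $\CH$
is cut out by $\HTlog=\tau_b$. Both conditions are v-local on $T$, so $\CP$ is a
Picard v-stack acting on the v-stack $\CH$. The functor
\[\CP\times_\A\CH\to\CH\times_\A\CH,\qquad(Q,F)\mapsto(Q\otimes F,F)\]
has the quasi-inverse $(F',F)\mapsto(F'\otimes F^{-1},F)$. Finally, $\CH$ is
locally non-empty by Proposition \ref{p:exist}.
\end{proof}

\section{The equivalence of moduli stacks}\label{s:main}
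\subsection{Twisting in a toric chart}
By a \emph{triple} $(F,E,\theta)$ on $Y$ we mean a Higgs bundle $(E,\theta)$ on
$Y$ together with a tautological $\wh J_b$-torsor $F$ on $Y$, where
$b=\chi(\theta)$.

\begin{prop}\label{p:local}
Let $Y$ be \'etale over $X_T$.
\begin{enumerate}
\item For any tautological $\wh J_b$-torsor $F$ on $Y$, the functor $S_F$ is
fully faithful on the groupoid of Higgs bundles with $\chi(\theta)=b$.
\item If two triples satisfy $S_F(E,\theta)\cong S_{F'}(E',\theta')$, then
$\chi(\theta)=\chi(\theta')$.
\item Every $G$-torsor on $Y$ is \'etale-locally isomorphic to $S_F(E,\theta)$
for some triple.
\end{enumerate}
\end{prop}
\begin{proof}
All statements are \'etale-local, so let $Y$ be toric. We first bring a triple
into a normal form. On a standard-\'etale cover, we have $E=G$ and
$\theta=u\otimes\kappa$, and by Lemma \ref{l:logseq} there is $j\in\wh J_b(Y)$
with $\log j\otimes\kappa=\tau_b$. By Lemma \ref{l:HT}, $V(j)$ is tautological,
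and after a further cover we may assume $F=V(j)$. Put $g=a_\theta(j)\in\wh
G(Y)$. Then $S_F(E,\theta)=V(g)$ by transitivity of pushouts, and $\log g=u$ by
\eqref{eq:action} and Lemma \ref{l:exp}(2). By \eqref{eq:level}, passing to
level $n$ replaces $(j,g,u)$ by $(j^{p^n},g^{p^n},p^nu)$. We may therefore
assume that $g-1$ is small, and then
\begin{equation}\label{eq:normal}
S_F(G,u\otimes\kappa)=V(e^u)\qquad\text{with $u$ small.}
\end{equation}
This can be arranged for two triples at once, with the same $j$ if they have the
same $F$.

In the latter case, an isomorphism
$(G,u\otimes\kappa)\to(G,u'\otimes\kappa)$ is an element $h\in G(Y)$ with
$huh^{-1}=u'$, and $S_F$ sends it to the isomorphism $V(e^u)\to V(e^{u'})$
induced by $h$. So (1) is Proposition \ref{p:sen}(1). In the situation of (2),
the same result shows that $u$ and $u'$ are conjugate, whence
$\chi(\theta)=\chi(\theta')$.

For (3), we may assume by Proposition \ref{p:sen}(2) that the torsor is $V(e^u)$
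with $u$ small. Apply the above to $(G,u\otimes\kappa)$ and $F=V(j)$. At level
$n\gg0$, both $V(e^u)$ and $S_F(G,u\otimes\kappa)$ become $V(e^{p^nu})$.
\end{proof}

\begin{definition}\label{d:hitchin}
Let $V$ be a $G$-torsor on $X_T$, and write it \'etale-locally as
$S_F(E,\theta)$ for a triple. By Proposition \ref{p:local}(2), the sections
$\chi(\theta)$ are independent of all choices, so they glue to an element
$\wt h(V)\in\fc_\Omega(X_T)=\A(T)$. This commutes with base change in $T$ and
defines the \emph{Hitchin map} $\wt h:\CBun\to\A$.
\end{definition}

The proof of (3) shows that $\wt h(V)=\chi(u\otimes\kappa)$ wherever
$V\cong V(e^u)$. So $\wt h$ is the Hitchin map of \cite{Heu22,HX}, which is
given locally by the same formula.

\subsection{Proof of the main theorem}
\begin{proof}[Proof that $\CS$ is an equivalence]
By Definition \ref{d:hitchin}, $\CS$ is a morphism over $\A$. As both sides are
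v-stacks, we may work v-locally on $\A$. By Theorem \ref{t:main}(1) and
\S\ref{ss:twists}, it thus suffices to show that for $b:T\to\A$ and
$F\in\CH(b)$, the functor
\[S_F:\{(E,\theta)\text{ on $X_T$ with }\chi(\theta)=b\}\to
\{V\text{ on $X_T$ with }\wt h(V)=b\}\]
is an equivalence. By Proposition \ref{p:local}(1) it is fully faithful, and the
same holds over every $Y\in X_{T,\et}$. Let $V$ satisfy $\wt h(V)=b$. Then
\'etale-locally $V\cong S_{F'}(E,\theta)$ for a triple with $\chi(\theta)=b$. By
Lemma \ref{l:HT}(1), $F'$ is \'etale-locally isomorphic to $F$. So $V$ is
\'etale-locally in the image of $S_F$. By full faithfulness, the local preimages
carry a descent datum, and they glue to a Higgs bundle on $X_T$ with image $V$.
\end{proof}

\begin{rem}
The canonical Higgs field of \cite[\S4]{HX} is now a consequence of the theorem.
As $\theta$ is $J_b$-invariant and $J_b$ is commutative, both $\theta$ and the
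$J_b$-action pass to $V=S_F(E,\theta)$. The result does not depend on the
triple, because locally any two choices of $F$ are isomorphic and $S_F$ is fully
faithful. In particular $\CP$ acts on $\CBun$, and $\CS$ is $\CP$-equivariant.
\end{rem}

\subsection{Functorialities of $\CS$}\label{ss:funct}
The embedding of $G$, the roots of unity, the charts and the torsor $L$ do not
enter the definitions of $\CP$, $\CH$ and $\CS$, so these are canonical. It
remains to state and check the functorialities in Theorem \ref{t:main}(2).

Let $\psi:G\to G'$ be a homomorphism of connected reductive groups such that
$d\psi$ commutes with the Kostant sections. Then $d\psi$ preserves regular
elements, and $\psi$ restricts to homomorphisms $\gJ_c\to\gJ'_{c'}$, where $c'$
is the image of $c$. These are compatible with $a$, $m$ and $\tau$, as one
checks on regular elements. By Lemma \ref{l:exp}(2), pushout along $\psi$
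preserves tautological torsors. By transitivity of pushouts,
\[\psi_*\CS(F,(E,\theta))=\CS(\psi_*F,\psi_*(E,\theta)).\]

Let now $\phi:X'\to X$ be a morphism of smooth projective curves. The map
$d\phi:\phi^*\Omega\to\Omega'$ defines a pullback of Higgs bundles and a map
$b\mapsto b'$ of Hitchin bases. If $\phi$ is \'etale, then $\phi^*J_b=J_{b'}$
and $\phi^*\tau_b=\tau_{b'}$, so $\phi^*$ preserves tautological torsors and
commutes with $\CS$.

In general, $d\phi$ is locally multiplication by a function $t$ that may vanish.
The formula $m=a_{t\kos(c)}$ extends $m:\gJ_{tc}\to\gJ_c$ from
$t\in\mathbb G_m$ to $t\in\mathbb A^1$. By density, it still takes values in
$\gJ_c$, is compatible with the $\mathbb G_m$-action, and satisfies
$a_{tu}=a_u\circ m$ and \eqref{eq:tau}. We obtain $m:J_{b'}\to\phi^*J_b$,
compatible with the actions on $\phi^*(E,\theta)$, such that
$dm(\tau_{b'})=d\phi(\tau_b)$. For $F\in\CH_X(b)$ and $F'\in\CH_{X'}(b')$, the
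$\phi^*\wh J_b$-torsor $Q=\phi^*F\otimes(m_*F')^{-1}$ therefore has
$\HTlog(Q)=0$. It is \'etale by Lemma \ref{l:HT}(1), which applies because
$\phi^*J_b$ is locally a pullback of $\gJ$. Associativity of contracted products
gives
\[\phi^*\CS(F,(E,\theta))=
\CS\big(F',\,Q\times^{\phi^*\wh J_b}\phi^*(E,\theta)\big).\]
So pullback of v-bundles corresponds to a twisted pullback of Higgs bundles, as
in \cite{Fal05}; for $\GL_n$, compare \cite[\S2.1]{XZ26}. For \'etale $\phi$ and
$F'=\phi^*F$, the torsor $Q$ is trivial. This completes the proof of Theorem
\ref{t:main}.\qed

\end{document}
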